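# The Poisson boundary of relativistic Brownian motion: conformal infinity and black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that when the relativistic diffusion of Dudley and Franchi–Le Jan converges to a smooth null or de Sitter-like conformal infinity, its limit point carries all its invariant information. No symmetry or field equation is assumed. We deduce the full Poisson boundary for nonlinear perturbations of de Sitter and Minkowski space with regular conformal infinity, for every subextremal Kerr exterior, and for the Kruskal–Schwarzschild spacetime. The Schwarzschild case was left open by Franchi and Le Jan.

## 1. Introduction

Let $(\mathcal M,g)$ be a smooth time-oriented Lorentzian manifold of dimension $n+1\ge3$ and signature $(-,+,\dots,+)$. Let $T^1\mathcal M$ be its bundle of future unit timelike vectors, and fix $\sigma>0$. The *relativistic diffusion* [Du, FLJ] is the minimal diffusion $Z_s=(\xi_s,\dot\xi_s)$, $0\le s<\zeta$, on $T^1\mathcal M$ with generator
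$$\mathcal L=X+\tfrac{\sigma^2}{2}\Delta_v .$$
Here $X$ generates the geodesic flow and $\Delta_v$ is the Laplacian of the hyperbolic fibres.

A measurable function of the path is *invariant* if it is unchanged by every time shift $\theta_s$, $s<\zeta$. The Poisson boundary problem is to find all bounded invariant variables, or equivalently all bounded solutions of $\mathcal LH=0$.

### Previous results

Franchi and Le Jan [FLJ] proved that in Schwarzschild spacetime the diffusion either hits the singularity, with a limit that they describe, or escapes in an asymptotic direction. They left the Poisson boundary undetermined. They also suggested that in general it is described by classes of light rays, which is now known as their conjecture.

The Poisson boundary has since been determined in the following cases:

- Minkowski space, by Bailleul [B] (see also [BR, AT1]);
- fast-expanding spatially flat Robertson–Walker spacetimes and de Sitter space, by Angst [A];
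- anti-de Sitter space and a large class of expanding Robertson–Walker spacetimes, by Angst and Tardif [AT2].

All these spacetimes are conformally flat, and the proofs use their large isometry groups. To my knowledge, no black hole spacetime and no spacetime without symmetry has been treated.

### Results

Let $A$ be an invariant event, and let $b$ be an invariant variable defined on $A$ with values in a manifold $B$. We say that **$(B,b)$ is the Poisson boundary on $A$** if:

**(a)** a Borel set $B_0\subset B$ is Lebesgue-null if and only if $\mathbb P_z(A,\ b\in B_0)=0$ for all $z$;

**(b)** for each bounded invariant $F$ there is a bounded Borel function $f$ such that, for every $z$, $F=f(b)$ $\mathbb P_z$-a.s. on $A$.

If $\mathbb P_z(A)=1$ for all $z$, we say that *the Poisson boundary is $B$*. Then $f\mapsto\mathbb E_z f(b)$ is an isometry from $L^\infty(B)$ onto the bounded solutions of $\mathcal LH=0$.

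Suppose that $\mathcal M$ is the interior of a manifold with boundary $\mathscr I$, with boundary defining function $\Omega$. We call $\mathscr I$ a *future conformal infinity* if $\bar g=\Omega^2g$ extends as a smooth Lorentzian metric, and $\Omega$ decreases in future timelike directions at $\mathscr I$. No compactness or completeness is required. The function
$$\kappa=-\bar g^{-1}(d\Omega,d\Omega)|_{\mathscr I}\ \ge 0$$
does not depend on $\Omega$. For vacuum solutions with cosmological constant $\Lambda$ it equals $2\Lambda/n(n-1)$.

**Theorem 1.** *Let $\mathscr I$ be a future conformal infinity on which $\kappa$ is locally constant. On the event that $\xi_s$ converges to a point $\xi_\infty\in\mathscr I$, the lifetime is a.s. infinite and $(\mathscr I,\xi_\infty)$ is the Poisson boundary.*

The points of $\mathscr I$ are the classes of light rays with a common endpoint. So Theorem 1 proves the Franchi–Le Jan conjecture at every such infinity.

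A *regular timelike infinity* is a point $i^+$ of a smooth extension of $(\bar g,\Omega)$ with the following properties. Near $i^+$, $\mathcal M$ is the interior of the past light cone of $i^+$. The function $\Omega$ vanishes on this cone and has a nondegenerate critical point at $i^+$.

**Theorem 2.** *In the setting of Theorem 1, suppose that every future-inextendible timelike curve converges to a point of $\mathscr I$ or to a regular timelike infinity $i^+$. Then the Poisson boundary is $\mathscr I$.*

This applies to Friedrich's vacuum perturbations of de Sitter space and to his developments of near-Minkowskian hyperboloidal data [Fr]. See [Co] for complete spacetimes of the latter kind.

**Theorem 3.** *Let $m>0$ and $|a|<m$.*

1. *In the Kerr exterior, from any initial condition, almost surely either $\xi_s$ converges to a point of $\mathscr I^+\cong\mathbb R\times S^2$, or $Z_s$ converges in finite time to a point of $\mathcal H$, the bundle of future unit timelike vectors over the future event horizon. The Poisson boundary is $\mathscr I^+\sqcup\mathcal H$.*
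2. *The Poisson boundary of the Kruskal–Schwarzschild spacetime is*
$$\mathscr I^+_{\rm left}\sqcup\mathscr I^+_{\rm right}\sqcup T^*(\mathbb R\times S^2).$$
*The last piece records the limit of $(t,\vartheta,p_t,p_\vartheta)$ at the singularity, where $\vartheta\in S^2$ and $p=g(\dot\xi,\cdot)$.*

In part 2 the process dies at the singularity. We do not treat the continuation through it constructed in [FLJ].

### Method

The starting point is the key idea of Franchi's study of Gödel's universe [F]. Momenta conserved by the geodesic flow grow along the diffusion at an exact exponential rate, and this makes the remaining error terms integrable. We show that the same mechanism operates at conformal infinity without any Killing field.

The resulting estimate lets us remove the non-universal part of the drift by Girsanov's theorem, on the whole time axis. To the new process we apply a version of the dévissage argument of [AT1], in which random bi-Lipschitz maps replace the symmetry group. In Kerr spacetime we apply Franchi's idea directly, to the energy and Carter's constant.

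## 2. Preliminaries

Put $\lambda=(n-1)\sigma^2/2$. The letters $c,C$ denote positive constants, and $M$ denotes a continuous local martingale. All may change from line to line.

Recall that $M$ converges where $\langle M\rangle_\zeta<\infty$, and is $o(\langle M\rangle)$ elsewhere. So if $d\langle M\rangle\le C\,ds$, then $M$ converges when $\zeta<\infty$ and is $o(s)$ when $\zeta=\infty$. By the Markov property at rational times, statements about paths that eventually remain in a region reduce to paths that always remain there.

The operator $\mathcal L$ satisfies the parabolic Hörmander condition, since brackets of vertical fields with $X$, once and twice, give all horizontal directions. Hence $Z_s$ has a density for $s>0$. For bounded invariant $F$, the function $H(z)=\mathbb E_zF$ is smooth and harmonic, and $H(Z_s)\to F$ a.s. as $s\uparrow\zeta$. Every bounded harmonic function arises in this way.

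The *momentum* of a vector field $Y$ is $\Pi=-g(Y,\dot\xi)$. It satisfies
$$\Delta_v\Pi=n\Pi,\qquad|\nabla_v\Pi|^2=\Pi^2+g(Y,Y).\tag{1}$$
While $\Pi>0$, Itô's formula therefore gives
$$d\log\Pi=\Big(\lambda-\frac{\sigma^2g(Y,Y)}{2\Pi^2}+\frac{X\Pi}{\Pi}\Big)ds+dM,\qquad d\langle M\rangle=\sigma^2\Big(1+\frac{g(Y,Y)}{\Pi^2}\Big)ds.\tag{2}$$
If $Y$ is causal, then $0\le-g(Y,Y)\le\Pi^2$.

**Lemma 1 (localisation).** *Suppose that every point of $B$ has a neighbourhood $B'$ and an open set $O\subset T^1\mathcal M$ such that paths with $b\in B'$ eventually remain in $O$. Let $A'$ be the event that $b\in B'$ and the path always remains in $O$. Assume:*

**(a′)** *for Borel $B_0\subset B'$, the probability $\mathbb P_z(A',\ b\in B_0)$ vanishes for a.e. $z$ if $B_0$ is null, and is positive for some $z$ otherwise;*

**(b′)** *for each bounded invariant $F$ there is a Borel $f$ such that, for a.e. $z$, $F=f(b)$ $\mathbb P_z$-a.s. on $A'$.*

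*Then $(B,b)$ is the Poisson boundary on $A$.*

*Proof.* The event $\{b\in B'\}$ is the union of the events $\{s<\zeta\}\cap\theta_s^{-1}A'$ over rational $s>0$. Since $Z_s$ has a density, the Markov property turns the statements on $A'$ for a.e. $z$ into statements on $\{b\in B'\}$ for every $z$. Now take a countable Borel partition of $B$ subordinate to the sets $B'$, and patch the functions $f$, truncated at $\|F\|_\infty$. ∎

## 3. Momenta near conformal infinity

Let $x$ be a smooth positive function on an open subset of $\mathcal M$, and put $\hat g=x^2g$. Choose a $\hat g$-orthonormal frame $E_0,\dots,E_n$ with $E_0$ future timelike, and identify vectors with their components. Write $\dot\xi=xv$, so that $v$ lies in the standard hyperboloid $\mathbb H$. Set
$$N=\hat\nabla x,\quad \hat\kappa=-\hat g(N,N),\quad\gamma=v^0,\quad h=-dx(v),\quad k=h/x,\quad\Gamma(v,v)=v^iv^j\hat\nabla_{E_i}E_j .$$
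The conformal change of connection gives $\nabla_{\dot\xi}\dot\xi=x\,(\dot v+x\Gamma(v,v)+hv-N)$ along smooth curves. Hence
$$\mathcal L=xv^iE_i+\big(N-hv-x\Gamma(v,v)\big)\cdot\partial_v+\tfrac{\sigma^2}2\Delta_{\mathbb H}.\tag{3}$$

The momenta of $E_0$ and $N$ are $\gamma/x$ and $k$. By (3), $Xx=-xh$ and $Xh=\hat\kappa-h^2-x\hat\nabla^2x(v,v)$. So (2) yields
$$d\log\frac\gamma x=\Big(\lambda+\frac{\sigma^2}{2\gamma^2}+\frac{N^0}\gamma-\frac{x\Gamma^0(v,v)}\gamma\Big)ds+dM,\tag{4}$$
and, if $N$ is future causal,
$$d\log k=\Big(\lambda+\frac{\sigma^2\hat\kappa}{2h^2}+\frac{\hat\kappa-x\hat\nabla^2x(v,v)}h\Big)ds+dM,\qquad d(1/x)=k\,ds.\tag{5}$$
In both formulas $d\langle M\rangle\le\sigma^2ds$.

Suppose that $\xi_s$ converges to a point at which the conformal structure is smooth, and near which the frame and coframe are bounded. Near that point there is a bounded time function $T$ with $dT(v)\ge\gamma$. Consequently
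$$\int^\zeta x\gamma\,ds<\infty.\tag{6}$$

As a first application, **$\xi$ is a.s. future-inextendible**. Indeed, suppose that it converges in $\mathcal M$, and take $x\equiv1$. Then (6) gives $\zeta<\infty$, and (4) shows that $\gamma$ is bounded. But a minimal diffusion with finite lifetime leaves every compact set.

**Lemma 2.** *Near a point of $\mathscr I$, or near $i^+$, one can choose $x$ and the frame so that the frame, the coframe, $\Gamma$ and $N$ are bounded, $N$ is future causal, and the following holds.*

1. *At $\mathscr I$, $x$ is a smooth boundary defining function and the frame is smooth up to $\mathscr I$. We have $N=\sqrt\kappa\,E_0$ if $\kappa>0$, and $N=E_0+E_1$ if $\kappa=0$. Moreover $\hat\nabla^2x(v,v)=O(h\gamma)$.*
2. *At $i^+$, in coordinates $y$ centred there, $x=O(|y|^2)$ and $\hat\kappa=O(x)$. Moreover*
$$\hat\kappa/x-\hat\nabla^2x(v,v)=\beta+O(h\gamma),\qquad0\le\beta\le C.$$

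*Proof.* We first note an algebraic fact. Let $S$ be a symmetric form with $S(N,\cdot)=0$ and $|S|\le CN^0$, where $N$ is future causal. The vector $v'=v-(\gamma/N^0)N$ is purely spatial, and $|v'|^2=\hat g(v',v')\le2h\gamma/N^0$. Thus
$$|S(v,v)|=|S(v',v')|\le Ch\gamma.\tag{7}$$

*Part 1.* We construct a defining function with $\hat\kappa\equiv\kappa$.

If $\kappa>0$, put $x=\Omega e^\alpha$, as in [GL]. The equation becomes
$$2\bar g^{-1}(d\Omega,d\alpha)+\Omega\,\bar g^{-1}(d\alpha,d\alpha)=-\big(\kappa+\bar g^{-1}(d\Omega,d\Omega)\big)/\Omega .$$
Its right side is smooth and $\mathscr I$ is noncharacteristic. So it has a local solution with $\alpha|_{\mathscr I}=0$.

If $\kappa=0$, extend $\bar g$ and $\Omega$ across $\mathscr I$, and take a spacelike hypersurface through the given point. Solve $\bar g^{-1}(dx,dx)=0$ with $x=\Omega$ on this hypersurface, choosing the root with $dx=d\Omega$ at the point. The characteristics issuing from $\{x=0\}$ are the null generators of $\mathscr I$. So $x$ is a defining function.

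In both cases $N$ is a nonvanishing future causal field of constant norm, so the required frame exists. Differentiating its norm gives $\hat\nabla^2x(N,\cdot)=0$, and (7) applies.

*Part 2.* Use $\bar g$-normal coordinates at $i^+$, and put $x=(y^0)^2-|\vec y|^2$. Each homogeneous Taylor term of $\Omega$ vanishes on the past cone, so is divisible by $x$. Hence $\Omega=x\Omega_0+\Omega_1$, where $\Omega_0$ is a polynomial with $\Omega_0(0)>0$, and $\Omega_1=O(|y|^5)$ is smooth and vanishes on the past cone. Integrating $\partial_0\Omega_1$ from the cone shows that $\Omega_1/x$ is Lipschitz and $O(|y|^3)$ inside it. Therefore $\hat g=e^{2\alpha}\bar g$ with $\alpha$ and $d\alpha$ bounded. Take for $(E_i)$ a smooth $\bar g$-orthonormal frame multiplied by $e^{-\alpha}$.

By Gauss's lemma, $\bar N=\bar\nabla x=-2y^i\partial_i$ and $\bar g(\bar N,\bar N)=-4x$. So $\hat\kappa=4xe^{-2\alpha}$. The form $S=\bar\nabla^2x+2\bar g$ annihilates $N$ and is $O(|y|)=O(N^0)$. By (7) and the conformal change of the Hessian,
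$$\hat\nabla^2x(v,v)=e^{-2\alpha}\big(2-d\alpha(\bar N)\big)+O(h\gamma).$$
The claim follows with $\beta=e^{-2\alpha}(2+d\alpha(\bar N))$. ∎

The next lemma is the counterpart of [F, Lemma 1].

**Lemma 3.** *Almost surely, on the event that $\xi_s$ converges to a point of $\mathscr I$ or to $i^+$ within one of these charts,*
$$\zeta=\infty,\qquad\gamma_s=e^{o(s)},\qquad x_s\le e^{-\lambda s+o(s)}.$$
*At a null $\mathscr I$, and at $i^+$, we have $x_s=e^{-\lambda s+o(s)}$.*

*Proof.* By (6), terms $O(x\gamma)$ are integrable. If $\zeta<\infty$, then (4) bounds $\gamma/x$, contradicting $x\to0$. So $\zeta=\infty$.

By (5) and Lemma 2,
$$\log k_s=\lambda s+J_s+o(s),\tag{8}$$
where $J$ is nondecreasing. Integrating $k$ gives $1/x_s\ge e^{\lambda s+o(s)}$.

If $\kappa>0$, then $J'=\sigma^2\kappa/2h^2+\kappa/h$ is bounded. So $1/x_s\ge\int_{s-1}^sk\ge k_se^{o(s)}$. This gives $\sqrt\kappa\,\gamma=xk\le e^{o(s)}$, as required.

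At a null $\mathscr I$ we have $J=0$. At $i^+$ we have $J'\le C(1/xk^2+1/k)$. Since $\lambda s+J_s$ increases, (8) gives $1/x_s\le k_se^{o(s)}$. Hence $J'\le e^{o(s)}/k$, which is integrable. In both cases $k$, and therefore $1/x$, equals $e^{\lambda s+o(s)}$.

In these two cases (4) now reads
$$\log\gamma_s=I_s+o(s),\qquad I_s=\int_0^s\Big(\frac{\sigma^2}{2\gamma^2}+\frac{N^0}\gamma\Big).$$
Thus $(e^I)'\le Ce^I/\gamma=e^{o(s)}$. So $I_s=o(s)$ and $\gamma_s=e^{o(s)}$. ∎

## 4. Proofs of Theorems 1 and 2

Fix coordinates $(x,y)$, $y\in\mathbb R^n$, near a point of $\mathscr I$, with $x$ and the frame as in Lemma 2. Let $B'$ be a small coordinate ball in $\mathscr I$, and put $O=\{0<x<x_*,\ y\in B'\}\times\mathbb H$ with $x_*$ small. We verify the hypotheses of Lemma 1.

### Step 1. A comparison process

Extend the $\mathbb R^n$-valued functions $W_i=E_iy$ from this region to smooth compactly supported functions on $[0,\infty)\times\mathbb R^n$. Delete $\Gamma$ from (3), and let $\mathbb Q$ denote the law of the resulting diffusion.

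Since $N$ has constant components, the pair $(x,v)$ is an autonomous diffusion under $\mathbb Q$. We call it the *base*. Its generator on $(0,\infty)\times\mathbb H$ is
$$-xh\,\partial_x-\nabla_{\mathbb H}h+\tfrac{\sigma^2}2\Delta_{\mathbb H}.\tag{9}$$
The remaining coordinate solves the ordinary differential equation
$$\dot y_s=x_sv^i_s\,W_i(x_s,y_s).\tag{10}$$

The base satisfies (4) and (5) with $\Gamma=0$ and $\hat\nabla^2x=0$. On bounded time intervals, (4) bounds $\gamma/x$, hence also $k$ and $1/x$. Since $x$ decreases, $\gamma$ is bounded too. So the base does not explode. The proof of Lemma 3 now applies without needing (6), and gives
$$\gamma_s=e^{o(s)},\qquad x_s\le e^{-\lambda s+o(s)}\qquad\mathbb Q\text{-a.s.}\tag{11}$$

### Step 2. The base has no nonconstant invariant variables

Let $G$ be a bounded invariant variable of the base, and put $\varphi(x,v)=\mathbb E^{\mathbb Q}_{x,v}G$. We show that $\varphi$ is constant. By martingale convergence, $G$ then equals this constant a.s. from every starting point.

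Write the metric of $\mathbb H$ as $d\rho^2+w(\rho)^2g_\Sigma$, where
$$(h,w,\Sigma)=\begin{cases}(\sqrt\kappa\cosh\rho,\ \sinh\rho,\ S^{n-1})&\text{if }\kappa>0,\\ (e^\rho,\ e^\rho,\ \mathbb R^{n-1})&\text{if }\kappa=0.\end{cases}$$
In the first case the pole is left instantly and never revisited, so we may ignore it.

By (9), $\rho$ is a one-dimensional diffusion with speed density $w^{n-1}e^{-2h/\sigma^2}$. Its scale density is the reciprocal of this, and is nonintegrable at both ends. So $\rho$ is recurrent.

Given the path of $\rho$, the $\Sigma$-component is a Brownian motion run with the clock $\sigma^2\int w(\rho)^{-2}ds$. This clock diverges by recurrence. The laws of Brownian motion on $\Sigma$ from two starting points merge in total variation. Since $x_s$ is determined by $x_0$ and the path of $\rho$, it follows that $\varphi=\varphi(x,\rho)$.

Next use $t=\int h\,ds=\log(x_0/x_s)$ as time. The resulting diffusion $\tilde\rho_t$ has the same scale as $\rho$, and finite speed measure $hw^{n-1}e^{-2h/\sigma^2}d\rho$. It is thus positive recurrent, and converges in total variation to its stationary law [Ka, Ch. 23]. Optional stopping gives
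$$\varphi(x,\rho)=\mathbb E_\rho\,\varphi(xe^{-t},\tilde\rho_t).$$
Letting $t\to\infty$ shows that $\varphi$ does not depend on $\rho$. The same identity then shows that it does not depend on $x$.

### Step 3. Conditions (a′) and (b′) hold under $\mathbb Q$

Fix a base path $\omega$ satisfying (11). The size and the Lipschitz constant of the vector field in (10) are $O(x\gamma)$, hence integrable on $[0,\infty)$. So every solution converges, and each $y\in\mathbb R^n$ is the limit of exactly one solution. Let $\Psi(\omega,y)$ be the initial value of that solution. By Gronwall's lemma, $\Psi(\omega,\cdot)$ is a bi-Lipschitz bijection of $\mathbb R^n$. By uniqueness, the solution at time $s$ is $\Psi(\theta_s\omega,y)$.

Let $F$ be bounded and invariant. On a comparison path that eventually remains in $O$, define $F$ by its value on a final segment. On other comparison paths put $F=0$. Let $G(\omega,y)$ be the value of $F$ on the path with base $\omega$ and *limit* $y$. Then
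$$G(\theta_s\omega,y)=G(\omega,y).$$
By Step 2, for each $y$ the variable $G(\cdot,y)$ is a.s. equal to a constant $f(y)$, which does not depend on the starting point of the base. The function $f$ is Borel, being an expectation of $G$.

Fix the starting point of the base. By Fubini's theorem, for a.e. $\omega$ we have $G(\omega,y)=f(y)$ for a.e. $y$. The map $\Psi(\omega,\cdot)$ preserves null sets. So for a.e. $\omega$ and a.e. *initial* value $y_0$, we have $F=f(y_\infty)$. A second use of Fubini's theorem gives (b′). The same argument shows that, for a.e. $y_0$, the limit a.s. avoids a given null set.

Finally let $B_0\subset B'$ have positive measure. Every path with limit in $B_0$ eventually remains in $O$. So for some $s$, the pairs $(\omega,y)$ with $y\in B_0$ whose path remains in $O$ after time $s$ have positive measure. By the Markov property of the base, this holds with $s=0$ for some starting point of the base. Applying $\Psi(\omega,\cdot)$ and Fubini's theorem gives a $z$ with $\mathbb Q_z(A',\ y_\infty\in B_0)>0$. This proves (a′).

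### Step 4. Return to $\mathbb P$

Kill both diffusions at the end $\tau$ of their lifetime in $O$. Their generators differ by the drift $x\Gamma(v,v)$. This drift is tangent to $\mathbb H$, where the noise is nondegenerate, and its hyperbolic norm is at most $Cx\gamma^2$. Put
$$\mathcal E_s=\int_0^s|x\Gamma(v,v)|_{\mathbb H}^2 .$$

Stop when $\mathcal E$ reaches a level $j$, and exhaust $O$ by compact sets. The Girsanov densities in both directions are bounded in $L^2$, uniformly along the exhaustion. So the two killed laws are equivalent on $\{\mathcal E_\tau<j\}$. Hence they are equivalent on $\{\mathcal E_\tau<\infty\}$.

By Lemma 3 and (11), $\int_0^\infty x^2\gamma^4ds<\infty$ a.s. on $A'$ under both laws. Therefore the restrictions of $\mathbb P_z$ and $\mathbb Q_z$ to $A'$ are equivalent, on the σ-field of the entire path. Conditions (a′) and (b′) pass to $\mathbb P$, and Lemma 1 proves Theorem 1. ∎

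### Proof of Theorem 2

Since $\xi$ is a.s. future-inextendible, it suffices to exclude convergence to $i^+$. On that event, Lemma 3 gives
$$|y_s|\le C\int_s^\infty x\gamma=e^{-\lambda s+o(s)}.$$
Then $x_s\le C|y_s|^2\le e^{-2\lambda s+o(s)}$. This contradicts $x_s=e^{-\lambda s+o(s)}$. ∎

## 5. Exit at a finite time

**Lemma 4.** *Suppose that each point of $B$ has a coordinate ball $B'$ and an open set $O\cong(0,\tau_0)\times B'$ in $T^1\mathcal M$, with coordinates $(\tau,y)$, such that:*

- *for $y_*\in B'$, the event $\{b=y_*\}$ is the event $(\tau,y)(Z_s)\to(0,y_*)$;*
- *on $O$ we have $\mathcal L=c\,(-\partial_\tau+Y_0+\frac12\sum_{i\ge1} Y_i^2)$, where $c$ is a smooth positive function on $O$, and the $Y_i$ are vector fields in $y$ that are smooth on $[0,\tau_0]\times\overline{B'}$.*

*Then $(B,b)$ is the Poisson boundary on the event where $b$ is defined.*

*Proof.* Extend the $Y_i$ with compact support, and use $t=-\tau$ as time. Then $y$ solves a stochastic differential equation which generates a continuous flow of diffeomorphisms $\Phi_{t,t'}$, $-\tau_0\le t\le t'\le0$ [Ku, Ch. 4]. Proper time is recovered from $ds=dt/c$.

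The path ending at $y\in B'$ is $t\mapsto\Phi_{t,0}^{-1}(y)$. For every $\varepsilon>0$, the value of an invariant variable on its final segment depends only on the Brownian increments in $[-\varepsilon,0]$. By Blumenthal's zero–one law, this value is a.s. a constant $f(y)$. The Fubini arguments of Step 3, with $\Psi=\Phi_{t,0}^{-1}$, give (a′) and (b′). ∎

## 6. The Kerr exterior

Now $n=3$ and $\lambda=\sigma^2$. In Boyer–Lindquist coordinates put
$$\Delta=r^2-2mr+a^2,\qquad\varrho^2=r^2+a^2\cos^2\theta .$$
The exterior is $\{r>r_+\}$, where $r_+>m$ is the larger root of $\Delta$. For a covector $p$, put $E=-p_t$, $L=p_\phi$, $\mu^2=-g^{-1}(p,p)$, $w=\sqrt\Delta\,p_r$, and
$$P=(r^2+a^2)E-aL,\qquad U(r)=P^2/\Delta-\mu^2r^2,$$
$$K=p_\theta^2+(L/\sin\theta-aE\sin\theta)^2+\mu^2a^2\cos^2\theta .$$
Along the diffusion $p=g(\dot\xi,\cdot)$ and $\mu=1$. Primes denote $r$-derivatives at fixed $E,L,\mu$.

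By Carter's separation [Ca], the quantities $E,L,K,\mu$ are constant along geodesics, and
$$w^2=U-K,\qquad Xr=\frac{\sqrt\Delta\,w}{\varrho^2},\qquad Xw=\frac{\sqrt\Delta\,U'}{2\varrho^2}.\tag{12}$$
For future causal vectors we have $P>0$, and
$$|P-\varrho^2E|\le|a|\sqrt K\le|a|P/\sqrt\Delta.\tag{13}$$
For large $r$ this gives $P=r^2E\,(1+O(1/r))$. Hence, when $\mu=1$,
$$\tfrac12U'=\frac{P^2}{r\Delta}\big(1+O(1/r)\big)-r,\qquad\frac{P^2}\Delta=w^2+r^2+K.\tag{14}$$
Finally, if a function $\psi$ is homogeneous of degree $0$ in $p$, then by (1) and Euler's identity,
$$\Delta_v\psi=g_{ij}\,\partial_{p_i}\partial_{p_j}\psi,\qquad|\nabla_v\psi|^2=g(\partial_p\psi,\partial_p\psi).\tag{15}$$

Fix a sufficiently large radius $R$.

### 6.1 Paths that remain far away

**Lemma 5.** *Almost surely, if $r_s\ge R$ eventually, then $\xi_s$ converges to a point of $\mathscr I^+$.*

*Proof.* Use orthonormal frames whose first vector is parallel to $\partial_t$. In these frames $|p|\asymp E$. The linear form $w$ has coefficients $O(r)$, and $K-\mu^2a^2\cos^2\theta$ is a sum of two squares of such forms.

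By (2), $E$ is bounded on bounded time intervals, so $\zeta=\infty$. Also $\log E\ge\sigma^2s+o(s)$, so the term $g(\partial_t,\partial_t)/E^2$ in (2) is integrable. Therefore
$$E=e^{\sigma^2s+o(s)},\qquad r\le e^{\sigma^2s+o(s)}.$$

Consider $w/E$. By (12) and (14), $X(w/E)\ge cE$ for large $s$. By (15), the remaining drift of $w/E$ is $O(r/E^2)$, and its rate of quadratic variation is $O(r^2/E^2)$. Both are at most $e^{o(s)}$. So $w/E\ge e^{\sigma^2s+o(s)}$. Since $|w|\le CrE$, we conclude that $w>0$ eventually and $r=e^{\sigma^2s+o(s)}$.

Next, $\psi=K/E^2$ satisfies $X\psi=0$ and, by (15),
$$|\Delta_v\psi|\le Cr^2/E^2,\qquad|\nabla_v\psi|^2\le C(1+\psi)r^2/E^2 .$$
So the drift and the rate of quadratic variation of $\sqrt{1+\psi}$ are at most $e^{o(s)}$. Hence $\sqrt K\le e^{\sigma^2s+o(s)}$.

Pass to the outgoing coordinates $u=t-\int(r^2+a^2)\Delta^{-1}dr$ and $\vartheta=(\theta,\ \phi-\int a\Delta^{-1}dr)\in S^2$. The metric $r^{-2}g$ is smooth in $(1/r,u,\vartheta)$ up to $\mathscr I^+=\{1/r=0\}$, where $\kappa=0$. Put
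$$\nu_*=\frac{P-\sqrt\Delta\,w}\Delta=\frac{r^2+K}{P+\sqrt\Delta\,w}\le e^{-\sigma^2s+o(s)}.$$
The relation $\dot\xi=g^{-1}p$ gives
$$\varrho^2|\dot u|\le(r^2+a^2)\nu_*+|a|\sqrt K,\qquad\varrho^2|\dot\vartheta|\le\sqrt K+|a|\nu_* .$$
Both speeds are at most $e^{-\sigma^2s+o(s)}$. So $u$ and $\vartheta$ converge. ∎

Let $\mathcal G$ be the invariant event that either $Z$ reaches $\mathcal H$ in finite time or $r_s\ge R$ eventually. Put $H(z)=\mathbb P_z(\mathcal G)$. This function is invariant under $t$-translations, and
$$H(Z_s)\to0\quad\text{a.s. on }\mathcal G^c.\tag{16}$$
We will prove that $H\equiv1$.

**Lemma 6.** *If $r>R$ and $w>2r$, then $H\ge1-Cr/w$.*

*Proof.* In this region, (12) and (14) give
$$X\log\frac wr=\frac{\sqrt\Delta}{\varrho^2w}\Big(\frac{U'}2-\frac{w^2}r\Big)\ge-C_1\frac{Xr}{r^2}.$$
Now $w$ is the momentum of a vector field of squared norm $\varrho^2\le w^2/2$. By (2), $\log(w/r)-C_1/r$ has drift at least $3\sigma^2/4$, and rate of quadratic variation at most $3\sigma^2/2$. So $(r/w)e^{C_1/r}$ is a positive local supermartingale.

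It follows that $w/r$ falls to $2$ with probability at most $Cr/w$. As long as it does not, $r$ increases. ∎

### 6.2 Trapped light rays

Let $\mathcal P$ be the bundle of future causal directions over the exterior, modulo $t$-translations. It is compact over compact intervals of $r$. We identify its timelike directions with unit vectors.

For $\mu=0$, direct differentiation gives
$$\Big(\frac P{\sqrt\Delta}\Big)'=\frac{r-m}{\Delta^{3/2}}\big(E\chi(r)+aL\big),\qquad\chi=\frac{2r\Delta}{r-m}-r^2-a^2,$$
$$\chi'=2(r-m)+\frac{2m(m^2-a^2)}{(r-m)^2}>0 .$$
At a critical point $r_0$ we have $P=2r_0E\Delta/(r_0-m)$. So if $P(r_0)>0$, then $E>0$, and $r_0$ is the only critical point of $U$ in $(r_+,\infty)$ and is a nondegenerate minimum. In that case put
$$q=\operatorname{sign}(r-r_0)\sqrt{U(r)-U(r_0)} .$$
The function $q$ is smooth, and $q'>0$.

Let $\mathcal T\subset\mathcal P$ be the set of null directions for which such an $r_0$ exists and $w+q=0$. On $\mathcal T$ we have $K=U(r_0)$. The first inequality in (13) holds at any value of $r$, and at $r_0$ it becomes
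$$\Big|\frac{2r_0\Delta(r_0)}{r_0-m}-r_0^2-a^2\cos^2\theta\Big|\le\frac{2|a|r_0\sqrt{\Delta(r_0)}}{r_0-m}.$$
This fails for $r_0$ near $r_+$ and for large $r_0$. So on $\mathcal T$, $r_0$ lies in a fixed interval $[r_1,r_2]\subset(r_+,\infty)$. We take $R>r_2$. Over a compact interval of $r$, the set $\mathcal T$, normalised by $E=1$, is then a compact set of covectors.

By (12), a null geodesic outside $\mathcal T$ either goes to $r=\infty$ with $w>0$, or approaches $r_+$. In the second case $P(r_+)>0$. Otherwise $K\le P^2/\Delta\to0$, and (13) would give $P=\varrho^2E$ and then $P\equiv0$. So the geodesic crosses the future horizon transversally, at a finite affine parameter, in the ingoing Kerr extension.

**Lemma 7.** *Almost surely on $\mathcal G^c$, either $r_s\to r_+$, or $r_s$ eventually remains in a compact subinterval of $(r_+,\infty)$ and $Z_s$ approaches $\mathcal T$.*

*Proof.* We claim that $H$ has a positive lower limit at every point of $\mathcal P\setminus\mathcal T$.

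At a timelike direction, $H$ is continuous. It is positive by the support theorem [IW, Ch. VI], since some smooth timelike curve with that initial velocity crosses the horizon.

Now let unit vectors $z_j$ approach a null direction. Choose $c_j\to\infty$ so that $z_j/c_j$ tends to a nonzero null vector. On compact sets, the process $(\xi_{s/c_j},\,c_j^{-1}\dot\xi_{s/c_j})$ solves the geodesic equation up to a drift $O(1/c_j)$ and a martingale with rate of quadratic variation $O(1/c_j)$. So it converges in probability to the null geodesic, on compact parameter intervals.

If the direction is outside $\mathcal T$, this geodesic crosses the horizon or reaches $\{r>R,\ w>0\}$. In both cases $H(z_j)\to1$, using Lemma 6 in the second. This proves the claim.

By (16), on $\mathcal G^c$ all accumulation points of $Z_s$ in $\mathcal P$ lie in $\mathcal T$. On $\mathcal T$ we have $w>0$ for $r<r_1$, and $w<0$ for $r>r_2$. So each fixed level in $(r_+,r_1)$ is eventually crossed only outwards, and the level $R$ only inwards. Since $r<R$ at arbitrarily late times on $\mathcal G^c$, the lemma follows. ∎

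### 6.3 The diffusion does not approach $\mathcal T$

We use the unstable coordinate of the trapped set, familiar from the study of waves on Kerr (see [Dy]). The argument is in the spirit of nonconvergence theorems for stochastic approximation [P].

Fix a compact interval of $r$ containing $[r_1,r_2]$ in its interior, and let $\mathcal T_0$ be the part of $\mathcal T$ over it. For all directions close to $\mathcal T_0$, null or not, $U$ still has a unique critical point $r_0(E,L,\mu^2)$ on a slightly larger interval, and it is a nondegenerate minimum. Define $q$ as before, and put
$$\psi=(w+q)/E .$$
This function is smooth, is homogeneous of degree $0$, and vanishes on $\mathcal T_0$. For unit vectors, $E\to\infty$ as the direction approaches $\mathcal T_0$. By (12) and (15), near $\mathcal T_0$,
$$X\psi=\frac{\sqrt\Delta\,q'}{\varrho^2}\,\psi,\qquad\frac{\sqrt\Delta\,q'}{\varrho^2}\ge cE,\qquad|\Delta_v\psi|+|\nabla_v\psi|^2\le CE^{-2}.\tag{17}$$

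We also need the lower bound
$$|\nabla_v\psi|^2\ge cE^{-2}.\tag{18}$$
By (15), homogeneity and compactness, it suffices to show that $\partial_p\psi$ is spacelike on $\mathcal T_0$. By Euler's identity this vector is orthogonal to the null vector $g^{-1}p$. So it is spacelike unless the restriction of $\psi$ to the null cone of the fibre has a critical point at $p$. There are two cases.

- If $w=0$, varying $p_r$ alone is tangent to the cone and changes $\psi$ to first order.
- If $w\ne0$, vary $E$, keep $p_\theta$ and $L$ fixed, and adjust $p_r$ so as to remain on the cone. We have $(w-q)(w+q)=U(r_0)-K$, and on $\mathcal T_0$,
$$\partial_E\big(U(r_0)-K\big)\ge2\sqrt K\Big(\frac{r_0^2+a^2}{\sqrt{\Delta(r_0)}}-|a|\Big)>0 .$$
So again $\psi$ changes to first order.

This proves (18).

Put $D=\psi^2+\alpha E^{-3}$, with a constant $\alpha\ge1$. By (1) and (17),
$$|\nabla_vD|^2/D\le CE\psi^2/\alpha+C\alpha E^{-3}.$$
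Therefore, with constants independent of $\alpha$,
$$D\,\mathcal L\log D\ge(c-C/\alpha)E\psi^2+\big(c-C|\psi|-C\alpha/E\big)E^{-2}.$$
Choose $\alpha$ large, and then a small neighbourhood of $\mathcal T_0$. In this neighbourhood $\mathcal L\log D\ge1$, while $\log D$ is bounded above. By optional stopping, the diffusion killed on leaving it has finite expected lifetime.

A path approaching $\mathcal T_0$ therefore has $\zeta<\infty$. But then $\log E$ converges by (2), which contradicts $E\to\infty$. Taking a countable exhaustion by intervals, we see that the second alternative of Lemma 7 has probability zero.

### 6.4 The horizon

We exclude the first alternative using a red-shift vector field, following an idea of Dafermos and Rodnianski [DR].

In ingoing Kerr coordinates, the radial component of $p$ is $\nu=(P+\sqrt\Delta\,w)/\Delta>0$. For $\mu=1$, the mass-shell relation and Hamilton's equations read
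$$K+r^2=2P\nu-\Delta\nu^2,\qquad\varrho^2Xr=\Delta\nu-P,\qquad\varrho^2X\nu=-(r-m)\nu^2+2rE\nu-r .$$
Also $XP=2rE\,Xr$ and $\varrho^2|Xr|\le P$. By (13), $|E|\le C(P+\sqrt{P\nu})$.

For $\alpha\ge1$ and $r_+\le r\le r_++\alpha^{-2}$, put $\Pi=\nu+e^{\alpha(r-r_+)}P$. This is the momentum of a stationary vector field that is future timelike up to and including the horizon. Since $\alpha\Delta\le C$, we obtain
$$\varrho^2X\Pi\le-(r_+-m)\nu^2-\alpha P^2+C(\nu+P)\big(P+\sqrt{P\nu}\big),$$
with $C$ independent of $\alpha$. For large $\alpha$, Young's inequality gives $X\Pi\le-c\Pi^2$. By (2),
$$d\log\Pi\le(C-c\Pi)\,ds+dM,\qquad d\langle M\rangle\le\sigma^2ds .$$
So a.s. $\Pi$ does not tend to infinity, whether $\zeta$ is finite or infinite.

Hence, if $r_s\to r_+$, then $Z_s$ has an accumulation point in $\mathcal H$ modulo time translations. At such a point $Xr=-P/\varrho^2<0$, and the diffusion has smooth coefficients across the horizon. So $H$ tends to $1$ at that point. By (16), this a.s. does not happen on $\mathcal G^c$.

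### Proof of Theorem 3, part 1

We have shown that $\mathbb P_z(\mathcal G)=1$ for all $z$. With Lemma 5, this gives the stated dichotomy.

On the escape event, apply Theorem 1. On the crossing event, apply Lemma 4 with $\tau=r-r_+$ and $c=-Xr$, which is smooth and positive near every point of $\mathcal H$. ∎

## 7. The Kruskal–Schwarzschild spacetime

A future-inextendible timelike curve starting in the white hole or on a horizon enters one of the exteriors or the black hole. So by part 1 with $a=0$, almost every path converges to one of the two copies of $\mathscr I^+$ or enters the black hole. Theorem 1 deals with the first case.

Inside the black hole,
$$g=-V^{-1}dr^2+V\,dt^2+r^2g_{S^2},\qquad V=2m/r-1 .$$
With $j=|p_\vartheta|$, we have $\dot r=-\big(p_t^2+V(1+j^2/r^2)\big)^{1/2}$, and
$$\mathcal L=\dot r\,\partial_r+\frac{p_t}V\partial_t+\frac1{r^2}X_{S^2}+\frac{\sigma^2}2\Big(V\partial_{p_t}^2+r^2\Delta_{p_\vartheta}+\mathcal D^2+2\mathcal D\Big).\tag{19}$$
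Here $X_{S^2}$ generates the geodesic flow on $T^*S^2$, $\Delta_{p_\vartheta}$ is the flat Laplacian of its fibres, and $\mathcal D$ is the Euler field in $(p_t,p_\vartheta)$.

We first check that the limit at the singularity exists (compare [FLJ]). By inextendibility $r\downarrow0$. Since $|\dot r|\ge\sqrt V\max(1,j/r)$,
$$\int^\zeta\frac{ds}r\le\pi,\qquad\int^\zeta|\dot\vartheta|\,ds=\int^\zeta\frac j{r^2}\,ds\le\pi,$$
where we used $\int_0^{2m}dr/(r\sqrt V)=\pi$. So $\zeta<\infty$ and $\vartheta$ converges.

Let $\Pi\in\mathbb R^4$ consist of $p_t$ and the three angular momenta. By (1),
$$d\Pi=\tfrac32\sigma^2\Pi\,ds+dM,\qquad\operatorname{tr}d\langle M\rangle\le C(|\Pi|^2+1/r)\,ds .$$
Thus $\log(1+|\Pi|^2)$ has integrable drift and finite quadratic variation. So $\Pi$ is bounded, and then it converges. Hence $p_t$, $p_\vartheta$ and $t$ converge.

We may assume that $j>0$ initially, because $Z_s$ has a density. By (19), $\mathcal L\log j=\sigma^2$. So $\log j-\sigma^2s$ is a local martingale until $j$ vanishes. Its paths are bounded above, so it converges. Therefore $j$ never vanishes and has a positive limit.

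We have shown that $(t,\vartheta,p_t,p_\vartheta)$ converges in $\{j>0\}$, an open subset of full measure of $T^*(\mathbb R\times S^2)$.

Now put $\tau=\sqrt r$. Then $\dot\tau=-c$, where
$$c=\frac{\big(r^3p_t^2+(2m-r)(r^2+j^2)\big)^{1/2}}{2\tau^4}.$$
Where $j>0$, the numerator is smooth and positive up to $\tau=0$. Moreover
$$\frac{\tau^4}V=\frac{\tau^6}{2m-\tau^2},\qquad\frac{\tau^4}{r^2}=1,\qquad\tau^4V=\big(\tau\sqrt{2m-\tau^2}\big)^2,\qquad\tau^4r^2=(\tau^4)^2 .$$
So, after dividing (19) by $c$, all first-order coefficients are smooth up to $\tau=0$, and all second-order coefficients are squares of smooth functions. Lemma 4 applies, and proves part 2 of Theorem 3. ∎
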